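\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title[A short proof of a concavity theorem]{A short proof of the Chau--Weinkove \\ concavity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Weinkove showed that solutions of certain semilinear Dirichlet problems in the plane are concave when the domain compares suitably with circumscribed ellipses. We give a short proof: at a boundary point where a second directional derivative is largest, that derivative is a sum of three nonpositive terms.

The same formula shows that the Hessian is negative definite up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

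Throughout this note, $\Omega$ is a smooth, bounded, convex planar domain, $f:\mathbb{R}\to(0,\infty)$ is smooth, and $u\in C^\infty(\ov\Omega)$ satisfies
\begin{equation}\label{pde}
-\Delta u=f(u)\quad\textrm{in }\Omega,\qquad u=0\quad\textrm{on }\partial\Omega.
\end{equation}

Convexity of $\Omega$ does not force $u$ to be concave, even for the torsion problem $f=1$ (see \cite{KM}). For that problem, Kosmodem'yanskii \cite{K} proved concavity when $\Omega$ lies inside every parabola having third order contact with $\partial\Omega$. Steinerberger \cite{S} asked for conditions that apply to more general $f$, and Chau and Weinkove \cite{CW} gave the following answer. We write $K$ for the curvature of $\partial\Omega$, $K_E$ for the curvature of an ellipse $E$, and $s$ for arclength.

\begin{theorem}[Chau--Weinkove]\label{main}
The solution $u$ is concave on $\ov\Omega$ if the following two conditions hold.
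\begin{enumerate}
\item At every $p\in\partial\Omega$, the boundary is tangent to some ellipse $E$ which encloses $\Omega$ and satisfies
\begin{equation}\label{hyp}
K_E\left(\frac{\pi^{2/3}}{A^{2/3}K_E^{4/3}}+1+\frac{(\partial_sK_E)^2}{9K_E^4}\right)\ge K\left(1+\frac{(\partial_sK)^2}{9K^4}\right)
\end{equation}
at $p$, where $A$ is the area inside $E$.
\item The function $f$ is nonincreasing and concave on $[0,\max_{\ov\Omega}u]$, and $f(0)=1$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof, which rests on two observations. First, if $u_{ee}$ is largest at a boundary point, then the second derivative in the perpendicular direction is \emph{smallest} at the same point. In the plane, the gradients of these two functions contain all four third derivatives of $u$, so the sign we need can be read off. Second, the boundary condition expresses $u_{ee}$ as a sum of three terms, displayed in (\ref{key}) below. The first is nonpositive because it contains a square, the second by (\ref{hyp}), and the third by the first observation.

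\begin{remark}\
\begin{enumerate}
\item[(i)] The reduction to a boundary maximum of $u_{ee}$ and the use of $E$ as a barrier come from \cite{CW}, which in turn builds on \cite{K}. Both steps are proved again below.

\smallskip

\item[(ii)] The proof treats all directions $e$ at once. Its only outside ingredient is the weak maximum principle \cite[Corollary 3.2]{GT}: if $v\in C^2(\ov\Omega)$ and $\Delta v+cv\ge0$ with $c\le0$ bounded, then $\max_{\ov\Omega}v\le\max\{0,\max_{\partial\Omega}v\}$.
\end{enumerate}
\end{remark}

The case of equality in the three terms gives a sharper conclusion, which is noted in \cite{CW} for $f=1$.

\begin{theorem}\label{strong}
Under conditions (1) and (2), the Hessian $D^2u$ is negative definite at every point of $\ov\Omega$.
\end{theorem}

We mention some related work. Makar-Limanov \cite{M} proved that $\sqrt u$ is concave for the torsion problem on any convex planar domain. That concavity of $u$ itself passes from the boundary to the interior was shown by Keady and McNabb \cite{KM} for $f=1$, and for wider classes of $f$ in \cite{S,CW}. Recently Nguyen and Stancu \cite{NS} combined a boundary gradient bound with third order identities to prove concavity of the Ornstein--Uhlenbeck torsion function on centered ellipses.

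Section \ref{secmain} contains the whole proof of Theorem \ref{main}. Theorem \ref{strong} is deduced in Section \ref{secstrong}, and Section \ref{seccomp} sets the argument beside the earlier ones.

\section{Proof of Theorem \ref{main}}\label{secmain}

Since $f>0$ we have $u\ge0$, and so $f(u)\le1$ by (2). Fix a unit vector $e$. Differentiating (\ref{pde}) twice gives
\begin{equation}\label{sub}
\Delta u_{ee}+f'(u)u_{ee}=-f''(u)u_e^2\ge0,
\end{equation}
where $f'(u)\le0$. Hence either $u_{ee}\le0$ everywhere, or $u_{ee}$ attains its maximum over $\ov\Omega$ at some $p\in\partial\Omega$. It suffices to show that $u_{ee}(p)\le0$ in the second case.

Take Euclidean coordinates with origin $p$ and inner normal $(0,1)$, and write $e=(a,b)$. If a smooth function $v$ vanishes on a curve $y=\rho(x)$ with $\rho(0)=\rho'(0)=0$, then the $x^2$ and $x^3$ coefficients of $v(x,\rho(x))$ give
\begin{equation}\label{curve}
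v_{xx}+\rho''v_y=0,\qquad v_{xxx}+3\rho''v_{xy}+\rho'''v_y=0
\end{equation}
at the origin. There $\rho''$ is the curvature of the curve and $\rho'''$ is its arclength derivative. Let $E$ be the ellipse given by (1). It encloses $\Omega$, so $K\ge K_E>0$ at $p$, and we may set
$$m=Ku_y(p),\qquad\beta=\frac{\partial_sK}{3K^2}.$$

\begin{claim}\label{c1}
$0\le m(1+\beta^2)\le1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
The ellipse touches the $x$-axis from above at the origin, so it bounds a region $\{w\ge0\}$, where $w$ is $y$ minus a positive definite quadratic form. Completing the square,
\begin{equation}\label{w}
w=y-\frac k2(x+\alpha y)^2-\frac\gamma2y^2,\qquad k,\gamma>0.
\end{equation}
By (\ref{curve}) with $v=w$, we have $K_E=k$ and $\partial_sK_E=3k^2\alpha$. The area preserving shear $X=x+\alpha y$ takes the region to $kX^2+\gamma(y-1/\gamma)^2\le1/\gamma$, so $A=\pi k^{-1/2}\gamma^{-3/2}$. Thus the left side of (\ref{hyp}) is exactly
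$$\Lambda:=\gamma+k+k\alpha^2=-\Delta w,$$
and (\ref{hyp}) says that $\Lambda\ge K(1+\beta^2)$.

Now $\Delta(\Lambda u-w)=\Lambda(1-f(u))\ge0$ in $\Omega$, and $\Lambda u-w\le0$ on $\partial\Omega$. Therefore $0\le\Lambda u\le w$ on $\ov\Omega$, with equalities at $p$. Differentiating along the inner normal gives $0\le\Lambda u_y(p)\le1$, and the claim follows.
\end{proof}

\begin{claim}\label{c2}
$ab\,u_{xxx}(p)\ge0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Let $\eta=(-b,a)$. Both $u_{ee}$ and $f(u)$ are largest at $p$, so $u_{\eta\eta}=-f(u)-u_{ee}$ is smallest at $p$. Hence at $p$,
$$\nabla u_{ee}=(0,-\lambda),\qquad\nabla u_{\eta\eta}=(0,\mu),\qquad\textrm{with }\lambda,\mu\ge0.$$
Taking inner products with $e$ and $\eta$,
$$u_{eee}=-\lambda b,\quad u_{ee\eta}=-\lambda a,\quad u_{e\eta\eta}=\mu b,\quad u_{\eta\eta\eta}=\mu a.$$
Since $\partial_x=a\partial_e-b\partial_\eta$, we obtain
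\[
u_{xxx}=a^3u_{eee}-3a^2b\,u_{ee\eta}+3ab^2u_{e\eta\eta}-b^3u_{\eta\eta\eta}=2ab(\lambda a^2+\mu b^2).\qedhere
\]
\end{proof}

Finally, (\ref{curve}) with $v=u$ and the equation $\Delta u(p)=-1$ give, at $p$,
$$u_{xx}=-m,\qquad u_{xy}=-\beta m-\frac{u_{xxx}}{3K},\qquad u_{yy}=m-1.$$
Substituting in $u_{ee}=a^2u_{xx}+2ab\,u_{xy}+b^2u_{yy}$ yields
\begin{equation}\label{key}
u_{ee}(p)=-m(a+\beta b)^2-\big(1-m(1+\beta^2)\big)b^2-\frac{2}{3K}\,ab\,u_{xxx}(p).
\end{equation}
By the two claims, each of the three terms is nonpositive. \qed

\section{Proof of Theorem \ref{strong}}\label{secstrong}

Suppose that $\max_{\ov\Omega}u_{ee}\ge0$ for some unit vector $e$. By (\ref{sub}) and the strong maximum principle \cite[Theorem 3.5]{GT}, $u_{ee}$ is constant if this maximum is attained in $\Omega$. In any case it is attained at some $p\in\partial\Omega$. So (\ref{key}) and both claims hold, and all three terms in (\ref{key}) must vanish.

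We use Hopf's lemma \cite[Lemma 3.4 and Theorem 3.5]{GT} in this form: a nonnegative superharmonic function in $C^2(\ov\Omega)$ which vanishes at $p$ is either identically zero or has positive inner normal derivative at $p$. Applied to $u$, it gives $m>0$. The first term of (\ref{key}) then gives $a+\beta b=0$, so $b\ne0$, and the second gives $m(1+\beta^2)=1$. By the proof of Claim \ref{c1}, this forces $\Lambda u_y(p)=1=w_y(p)$. Hopf's lemma applied to $w-\Lambda u$ now shows that $u=w/\Lambda$. But $D^2w$ is negative definite, contradicting $u_{ee}(p)\ge0$. \qed

\section{A comparison to the earlier proofs}\label{seccomp}

The proof in \cite{CW} begins, as ours does, with a boundary maximum of $u_{ee}$, and it establishes a strict version of Claim \ref{c1}. It then treats three cases, according as $e$ is tangential, normal or parallel to $(1,\tau)$ with $\tau\ne0$. In the last case it eliminates third derivatives between the differentiated equation and the first order conditions at the maximum. This gives an inequality, involving $f'$ and rational in $\tau$, which implies Claim \ref{c2}. A contradiction is then drawn from the discriminant of a quadratic polynomial in $\tau$. To know that its leading coefficient is positive, one uses the strict gradient bound, which requires Hopf's lemma and a separate treatment of quadratic solutions.

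In Section \ref{secmain}, the minimum of $u_{\eta\eta}$ replaces the elimination. The identity (\ref{key}) replaces the three cases and the discriminant, and it needs no strict inequality. Moreover, \cite{CW} identifies the left side of (\ref{hyp}) by solving for the center of a general ellipse and converting its coefficients into curvatures. In the form (\ref{w}), that quantity is simply $-\Delta w$, and its three summands are $\gamma$, $k$ and $k\alpha^2$.

Kosmodem'yanskii's argument, as described in \cite{CW}, works with $\det D^2u$ and a parabolic barrier. The argument of \cite{NS}, for a different equation, also uses $\det D^2u$, together with a deformation of the domain. Here neither the determinant nor a deformation is needed, but Kosmodem'yanskii's parabola is still present. It is the zero set of
$$P=y-\frac K2(x+\beta y)^2,$$
and the first term of (\ref{key}) is $u_y(p)P_{ee}$.

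\begin{remark}
Condition (1) enters Section \ref{secmain} only through $K>0$ and Claim \ref{c1}. If $K>0$ and $\Omega\subset\{P\ge0\}$, then Claim \ref{c1} follows by the same comparison with $w=P$ and $\Lambda=K(1+\beta^2)$. Hence Section \ref{secmain} also proves the theorem of \cite{K}, for every $f$ satisfying (2).
\end{remark}

\begin{thebibliography}{9}

\bibitem{CW} Chau, A. and Weinkove, B., \emph{Concavity of solutions to semilinear equations in dimension two}, Bull. Lond. Math. Soc. 55 (2023); arXiv:2204.02384.

\bibitem{GT} Gilbarg, D. and Trudinger, N.S., \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{KM} Keady, G. and McNabb, A., \emph{The elastic torsion problem: solutions in convex domains}, New Zealand J. Math. 22 (1993), no. 2, 43--64.

\bibitem{K} Kosmodem'yanskii, A.A., \emph{Sufficient conditions for the concavity of the solution of the Dirichlet problem for the equation $\Delta u=-1$}, Mat. Zametki 42 (1987), no. 4, 537--542.

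\bibitem{M} Makar-Limanov, L.G., \emph{The solution of the Dirichlet problem for the equation $\Delta u=-1$ in a convex region}, Mat. Zametki 9 (1971), 89--92.

\bibitem{NS} Nguyen, X.H. and Stancu, A., \emph{Concavity of the Ornstein--Uhlenbeck torsion function on centered ellipses and its failure on convex domains}, preprint, arXiv:2610.31405.

\bibitem{S} Steinerberger, S., \emph{On concavity of solutions of the nonlinear Poisson equation}, Arch. Ration. Mech. Anal. 244 (2022); arXiv:2103.17187.

\end{thebibliography}

\end{document}
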